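# A short computation of the $R$-groups of $p$-adic similitude groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg determined the Knapp–Stein $R$-groups of the $p$-adic symplectic, split orthogonal and quasi-split unitary similitude groups. His theorem is reproved by a single counting argument, valid for all these groups at once, which exhibits the $R$-group as the kernel of a linear map over $\mathbb F_2$. Multiplicity one is proved without appeal to the corresponding results for isometry groups. For the connected groups, the description of the elliptic tempered spectrum and the relation between elliptic characters follow in a few lines.

## Introduction

Let $G$ be a reductive group over a $p$-adic field, and let $\sigma$ be a discrete series representation of a Levi subgroup $M$. The decomposition of the induced representation $i_{G,M}(\sigma)$ is governed by a finite group $R$ and a $2$-cocycle. Keys [11, 12] computed $R$ for many principal series, and Goldberg [5] treated arbitrary $\sigma$ for $Sp_{2n}$ and $SO_n$. The elliptic constituents for these groups were found by Herb [9], using a criterion of Arthur [2].

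The groups $GSp_{2n}$, $GO_n$ and $GU_n$ are the subject of Goldberg's paper [6]. Its main theorem [6, Theorem 2.6] says that $R\simeq\mathbb Z_2^d$ and gives a formula for $d$. The proof first shows that $R$ consists of sign changes, by Keys's analysis of the cycles of a signed permutation. It then separates odd from even dimension, and in even dimension builds $R$ from three kinds of generators. The later direct computation for $GSpin$ groups [3] also rests on the cycle analysis and a division into cases.

Our proof starts from the same two general facts, namely Knapp–Stein theory and the irreducibility of tempered induction for $GL_n$. It needs no cycles, generators or cases. We attach to each block of $M$ an integer that $R$ visibly preserves, and this determines $R$ as a set (cf. Theorem 2.3). Goldberg's formula for $d$ is then the rank–nullity theorem. A kernel of a similar kind occurs on the side of Langlands parameters in the work of Xu [15], which relies on endoscopy and is not used here.

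In [6], multiplicity one is deduced by restriction from the corresponding theorems for the isometry groups. We instead extend $\sigma$ directly to the inverse image of $R$ (cf. Theorem 3.2), using tensor products of intertwining operators as in [9] and [3]. This requires that the self-twisting operators of a representation of $GSp_{2m}$ or $GO_{2m}$ commute, which is a form of a theorem of Adler and Prasad [1]. We include a proof (cf. Lemma 3.1). Its method is the Gelfand–Kazhdan anti-involution argument of [1] and [13], applied only to elements with distinct eigenvalues.

Theorems 2.3 and 3.2 are proved for all the groups above, including the disconnected group $GO_{2n}$. The application to elliptic representations (cf. Theorem 3.3) uses general theorems that Arthur and Herb prove for connected groups. For $GO_{2n}$ that application is conditional on their extension to this group, which [6] takes for granted and which we do not prove.

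## Section 1. Preliminaries

Throughout, $F$ is a nonarchimedean local field of characteristic zero, and groups are identified with their $F$-points. Let $G$ be reductive, with abelian component group. Let $P=MN$ be a parabolic subgroup with split component $A$, so that $M=Z_G(A)$. For disconnected $G$ we take $P$ cuspidal in the sense of [7]. Otherwise $M$ has no discrete series [7, Lemma 1.1].

Fix a discrete series representation $\sigma$ of $M$. Write $W(\sigma)$ for its stabilizer in $W(G,A)=N_G(A)/M$, and $C(\sigma)$ for the commuting algebra of $i_{G,M}(\sigma)$. A reduced root $\beta$ of $A$ determines a Levi subgroup $M_\beta$ in which $M$ is maximal, and a Plancherel measure $\mu_\beta(\sigma)$. For disconnected $G$, the latter is that of a constituent of $\sigma|_{M\cap G^\circ}$. Put
$$\Delta'=\{\beta>0\mid \mu_\beta(\sigma)=0\},\qquad R=\{w\in W(\sigma)\mid w\beta>0\text{ for all }\beta\in\Delta'\},$$
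and let $W'$ be the group generated by the reflections in $\Delta'$.

**Theorem 1.1** (Knapp–Stein, Silberger [14]; see [12] and [2, §2], and [7, Theorem 1.4 and §5] for disconnected $G$). *We have $W(\sigma)=R\ltimes W'$, and the normalized intertwining operators attached to the elements of $R$ form a basis of $C(\sigma)$. If $\sigma$ extends to a representation of the inverse image of $R$ in $N_G(A)$, then their cocycle splits and $C(\sigma)\simeq\mathbb C[R]$.*

Applied to $M_\beta$, this gives the usual rank one criterion.

**(1.1)** *If no nontrivial element of $W(M_\beta,A)$ fixes $\sigma$, then $\beta\notin\pm\Delta'$ and $i_{M_\beta,M}(\sigma)$ is irreducible. If some nontrivial element does, then $\beta\in\pm\Delta'$ exactly when $i_{M_\beta,M}(\sigma)$ is irreducible.*

**Theorem 1.2** (Jacquet [10]; see also Zelevinsky [16]). *Over $F$ or a finite extension of $F$, every discrete series representation of $GL_k\times GL_l$ induces irreducibly to $GL_{k+l}$.*

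Section 2 uses nothing further. The next two results are needed only in Section 3.

**Theorem 1.3** (Harish-Chandra [8], Clozel [4]). *The character of an irreducible admissible representation of a reductive group over $F$, connected or not, is a locally integrable class function that is locally constant on the regular set.*

Let $\mathfrak a$ and $\mathfrak z$ be the real Lie algebras of the split components of $M$ and $G$. Let $\mathfrak a_w$ and $\mathfrak a_R$ be the subspaces of $\mathfrak a$ fixed by $w$ and by $R$. If $R$ is abelian and the cocycle splits, the constituents $\pi_\kappa$ of $i_{G,M}(\sigma)$ are indexed by $\kappa\in\hat R$. We write $\Theta^e_\kappa$ for the character of $\pi_\kappa$ on the regular elliptic set, and call $\pi_\kappa$ *elliptic* if $\Theta_\kappa^e\ne0$.

**Theorem 1.4** (Arthur [2, §2], Herb [9]). *Assume that $G$ is connected, $R$ is abelian, and the cocycle splits.*

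*(a) $\pi_\kappa$ is elliptic if and only if $\mathfrak a_w=\mathfrak z$ for some $w\in R$.*

*(b) Let $\Delta'=\emptyset$, let $L\supset M$ be a Levi subgroup, and put $R'=R\cap W(L,A)$. For each $\kappa'\in\hat R'$, the sum of the $\pi_\kappa$ with $\kappa|_{R'}=\kappa'$ is induced from $L$.*

*(c) $\pi_\kappa$ is irreducibly induced from a tempered representation of a proper Levi subgroup if and only if $\mathfrak a_R\ne\mathfrak z$. In that case, the inducing representation can be taken elliptic if and only if $\mathfrak a_R=\mathfrak a_w$ for some $w\in R$.*

## Section 2. The $R$-groups of the Similitude Groups

From now on $G=G(n)$ is one of $GSp_{2n}$, $GO_{2n}$, $GO_{2n+1}$, $GU_{2n}$, $GU_{2n+1}$, split or quasi-split. In the unitary cases $E/F$ is the quadratic extension, with conjugation $x\mapsto\bar x$. Otherwise $E=F$ and $\bar x=x$. Thus $G$ is the similitude group of a form on an $E$-space $V$ satisfying $\langle v,u\rangle=\eta\overline{\langle u,v\rangle}$, with $\eta=\pm1$. Its multiplier is $\lambda:G\to F^\times$.

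Consider the totally ordered set
$$\Omega=\{1\prec2\prec\dots\prec r\prec -r\prec\dots\prec-2\prec-1\}.$$
The letters $a,b$ denote elements of $\Omega$, and $i,j$ positive ones. A Levi subgroup $M$ is the stabilizer of a decomposition $V=V_0\oplus\bigoplus_{a\in\Omega}V_a$. Here $V_i$ and $V_{-i}$ are isotropic subspaces of dimension $m_i$ in duality, orthogonal to the other summands. Hence
$$M\simeq GL_{m_1}(E)\times\dots\times GL_{m_r}(E)\times G(m),$$
where $G(m)$ is the similitude group of $V_0$. If $V_0=0$, then $G(m)=F^\times$ records the multiplier. For $GO_{2n}$ we have $m\neq1$, since $GO_2$ has no discrete series.

Choose dual bases of $V_i$ and $V_{-i}$, and put $\varepsilon(h)={}^t\bar h^{-1}$. The element $(g_1,\dots,g_r,g)$ of $M$ acts on $V_{-i}$ by $g_{-i}=\lambda(g)\varepsilon(g_i)$.

Let $e_a$ be the weight of $A$ on $V_a$. Up to positive multiples, which we ignore, the roots of $A$ are the
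$$\alpha_{ab}=e_a-e_b\quad(a\ne b),\qquad\text{with }\alpha_{ab}>0\iff a\prec b .$$
For $GO_{2n}$ with $m=0$ and $m_i=1$, the weight $\alpha_{i,-i}$ is not a root. It does no harm to list it: (1.1) remains true for it and never places it in $\Delta'$, because an invariant character of the identity component of $GO_2$ induces reducibly.

The group $W(G,A)$ consists of the permutations $w$ of $\Omega$ that commute with negation and preserve $\dim V_a$, and $w\alpha_{ab}=\alpha_{wa,wb}$. Each $w$ is represented by an isometry that is trivial on $V_0$ and carries the basis of $V_a$ to that of $V_{wa}$, up to sign. For $B\subset\{1,\dots,r\}$, let $C_B$ be the product of the transpositions $(i,-i)$ with $i\in B$.

Write $\sigma=\sigma_1\otimes\dots\otimes\sigma_r\otimes\rho$. Put $\sigma_{-i}=\sigma_i\circ\varepsilon$, and write $a\sim b$ when $\sigma_a\simeq\sigma_b$. This equivalence relation on $\Omega$ is compatible with negation. Let $\chi_i$ be the restriction to $F^\times$ of the central character of $\sigma_i$, and put $\chi_B=\prod_{i\in B}\chi_i$.

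Let $X$ be the group of characters of $F^\times$ that are trivial on $\{x\bar x\mid x\in E^\times\}$. It is a finite $\mathbb F_2$-vector space, and it contains $\chi_i$ whenever $i\sim-i$. Put
$$X(\rho)=\{\chi\in X\mid\rho\otimes(\chi\circ\lambda)\simeq\rho\}.$$
We have $w\sigma(g_1,\dots,g_r,g)=\sigma(g_{w1},\dots,g_{wr},g)$ and
$$\sigma_i(\lambda(g)\varepsilon(h))=\chi_i(\lambda(g))\,\sigma_{-i}(h).\tag{2.1}$$
Comparing tensor factors gives
$$w\in W(\sigma)\ \Longrightarrow\ wa\sim a\text{ for all }a,\tag{2.2}$$
$$C_B\in W(\sigma)\iff i\sim-i\text{ for all }i\in B,\text{ and }\chi_B\in X(\rho).\tag{2.3}$$
Finally, $\sigma_i\rtimes\rho$ denotes the representation of $G(m_i+m)$ induced from $\sigma_i\otimes\rho$.

**Lemma 2.1.** *(a) If $b\ne\pm a$, then $\alpha_{ab}\in\pm\Delta'$ if and only if $a\sim b$.*

*(b) $\alpha_{i,-i}\in\Delta'$ if and only if $i\sim-i$, $\chi_i\in X(\rho)$, and $\sigma_i\rtimes\rho$ is irreducible. The first two conditions hold whenever $\sigma_i\rtimes\rho$ is reducible.*

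*Proof.* (a) Use $g_a,g_b$ as coordinates on $M$ in place of $g_{|a|},g_{|b|}$. By (2.1), the corresponding factors of $\sigma$ are $\sigma_a$ and $\sigma_b$, while $\rho$ is twisted by a character. The group $M_{\alpha_{ab}}$ arises from $M$ by enlarging $GL(V_a)\times GL(V_b)$ to $GL(V_a\oplus V_b)$, so induction to it is irreducible by Theorem 1.2. Its only possible nontrivial Weyl element exchanges $g_a$ and $g_b$. Now apply (1.1).

(b) Here $GL_{m_i}\times G(m)$ is enlarged to $G(m_i+m)$, and the nontrivial Weyl element is $C_{\{i\}}$. Apply (1.1) and (2.3). ∎

**Definition 2.2.** Let $I^*$ be the set of $i$ such that $i\sim-i$ and $i$ is the largest positive integer in its class. Let
$$I=\{i\in I^*\mid\sigma_i\rtimes\rho\text{ is reducible, or }\chi_i\notin X(\rho)\}.$$

The remaining notation serves only to state Goldberg's formula. Let $d_1$ be the number of inequivalent $\sigma_i$ with $\sigma_i\rtimes\rho$ reducible. For $\chi\in X\setminus X(\rho)$, let $d_\chi$ be the number of inequivalent $\sigma_i$ with $i\sim-i$ and $\chi_i=\chi$. Let $Y$ be the set of those $\chi$ with $d_\chi\ge1$.

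Let $\Lambda$ be the set of minimal nonempty subsets of $Y$ whose product lies in $X(\rho)$. A *basis* for $\Lambda$ is a minimal subfamily $\Lambda'$ from which every member of $\Lambda$ can be obtained by symmetric differences.

By Lemma 2.1(b),
$$I=\{i\in I^*\mid\alpha_{i,-i}\notin\Delta'\},\qquad |I|=d_1+\sum_{\chi\in Y}d_\chi.\tag{2.4}$$

**Theorem 2.3.** *For each of the five families,*
$$R=\{C_B\mid B\subset I,\ \chi_B\in X(\rho)\}.$$
*In particular $R\simeq\mathbb Z_2^d$, where*

*(a) $d=d_1$ for $GO_{2n+1}$ and $GU_{2n+1}$;*

*(b) $d=d_1+\sum_{\chi\in Y}(d_\chi-1)+|\Lambda'|$ for $GSp_{2n}$, $GO_{2n}$ and $GU_{2n}$, with $\Lambda'$ any basis for $\Lambda$.*

*Proof.* For $a\in\Omega$, put
$$p(a)=\#\{b\in\Omega\mid b\sim a,\ b\ne\pm a,\ b\prec a\}.$$
Let $w\in R$. By (2.2), $w$ preserves each class. By Lemma 2.1(a), it preserves the order of any two equivalent elements that are not negatives of each other. Therefore $p(wa)=p(a)$.

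A class is either disjoint from its negative or equal to it. Along a class of the first kind, $p$ takes the distinct values $0,1,2,\dots$. Along a class $i_1\prec\dots\prec i_k\prec-i_k\prec\dots\prec-i_1$ of the second kind, it takes the values
$$0,\ 1,\ \dots,\ k-1,\ k-1,\ \dots,\ 2k-2.$$
The only repetition is at the middle pair $\pm i_k$, and $i_k\in I^*$. Hence $w=C_B$ for some $B\subset I^*$.

Conversely, let $B\subset I^*$. On each class, $C_B$ either acts trivially or exchanges the two adjacent middle elements. Every root in $\Delta'$ is of the form $\alpha_{ab}$ with $a\sim b$, and among these positive $\alpha_{ab}$ the element $C_B$ makes negative exactly the $\alpha_{i,-i}$ with $i\in B$. By (2.3) and (2.4), $C_B\in R$ if and only if $\chi_B\in X(\rho)$ and $B\subset I$. This proves the first assertion.

Thus $R$ is the kernel of the linear map $\mathbb F_2^I\to X/X(\rho)$ sending $B$ to $\chi_B$. The product map $\mathbb F_2^Y\to X/X(\rho)$ has the same image. If $\mathcal K$ is its kernel, then
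$$d=|I|-|Y|+\dim\mathcal K.$$
Removing one minimal subset at a time shows that each member of $\mathcal K$ is a disjoint union of members of $\Lambda$. So $\Lambda$ spans $\mathcal K$, and $|\Lambda'|=\dim\mathcal K$. With (2.4), this gives the formula in (b) for every $G$.

If $\dim V$ is odd, then $\lambda(g)^{2m+1}=\det g\cdot\overline{\det g}$ for $g\in G(m)$. Every $\chi\in X$ is then trivial on $\lambda(G(m))$. So $X(\rho)=X$ and $Y=\emptyset$, which gives (a). ∎

## Section 3. Multiplicity One and Elliptic Representations

For each $\chi\in X(\rho)$, choose an invertible operator $U_\chi$ on the space of $\rho$ with
$$U_\chi\rho(h)U_\chi^{-1}=\chi(\lambda(h))\rho(h).$$
It is unique up to a scalar, so $U_\chi U_{\chi'}$ is a multiple of $U_{\chi\chi'}$.

**Lemma 3.1** (cf. [1, Theorem 1.4]). *The operators $U_\chi$ commute.*

*Proof.* In the unitary cases $|X|=2$. If $\dim V_0$ is odd or zero, every $U_\chi$ is scalar. So assume that $H=G(m)$ is $GSp_{2m}$ or $GO_{2m}$, with $m>0$.

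Let $*$ denote the adjoint on $\operatorname{End}(V_0)$, so that $h^*=\lambda(h)h^{-1}$ for $h\in H$. Fix $\delta\in H$ with $\delta^2=1$ and $\lambda(\delta)=\eta$. Then $h^\iota=\delta h^*\delta$ is an anti-involution of $H$ that preserves $\lambda$.

*Step 1: almost every $h$ is conjugate to $h^\iota$ by an isometry.* Suppose that $h$ has distinct eigenvalues. Then $V_0$ is free of rank one over the commutative $*$-stable algebra $F[h]$, say with generator $v$. Define $s(xv)=x^*v$ for $x\in F[h]$. Then $shs^{-1}=h^*$, and
$$\langle x^*v,y^*v\rangle=\langle v,xy^*v\rangle=\langle yv,xv\rangle=\eta\langle xv,yv\rangle.$$
So $\delta s$ is an isometry conjugating $h$ to $h^\iota$.

Each component of $H$ contains an element with distinct eigenvalues. For the identity component take a generic diagonal element. For the other component of $GO_{2m}$, replace its middle $2\times2$ block by a reflection. The excluded elements therefore form a set of measure zero.

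*Step 2: duality.* Let $\chi\in X$, and let $\tau$ be an irreducible admissible representation of $H_\chi=\ker(\chi\circ\lambda)$. We claim that $\tau\simeq\tau^\iota$, where $\tau^\iota(h)=\tilde\tau((h^\iota)^{-1})$ and $\tilde\tau$ is the contragredient.

The character of $\tau^\iota$ is that of $\tau$ composed with $\iota$. For $\chi=1$, the two characters agree by Step 1 and Theorem 1.3, and the claim follows. For $\chi\ne1$, let $K/F$ be the quadratic extension attached to $\chi$. Inflate $\tau$ to the reductive group
$$\{(h,z)\in H\times K^\times\mid\lambda(h)=N_{K/F}z\},$$
which maps onto $H_\chi$ with compact kernel. The same argument applies there, with $(h,z)^\iota=(h^\iota,z)$.

*Step 3: the $U_\chi$ are self-adjoint.* The isomorphism $\rho\simeq\rho^\iota$ gives a nondegenerate bilinear form on the space of $\rho$ with
$$(\rho(h)u,u')=(u,\rho(h^\iota)u').$$
Let $1\neq\chi\in X(\rho)$. Since $H_\chi$ has index two, Clifford theory gives $\rho|_{H_\chi}=\tau_+\oplus\tau_-$, where the two eigenspaces $\tau_\pm$ of $U_\chi$ are irreducible and inequivalent. A nonzero pairing between them, in either order, would give $\tau_\pm\simeq\tau_\mp^\iota\simeq\tau_\mp$ by Step 2. So they are orthogonal, and $U_\chi$ is self-adjoint. The scalar $U_1$ is self-adjoint as well.

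Thus $U_\chi$, $U_{\chi'}$ and their product are all self-adjoint. Taking the adjoint of the product gives $U_\chi U_{\chi'}=U_{\chi'}U_\chi$. ∎

**Theorem 3.2.** *For each of the five families, $C(\sigma)\simeq\mathbb C[R]$. Hence $i_{G,M}(\sigma)$ is a sum of $2^d$ pairwise inequivalent irreducible representations.*

*Proof.* Represent $(i,-i)$ by the isometry $n_i$ that exchanges the bases of $V_i$ and $V_{-i}$ up to sign and is trivial on the other summands. The $n_i$ commute, and $n_i^2$ is central in $M$. For $i\in I$, choose $T_i$ with $T_i\sigma_i(h)T_i^{-1}=\sigma_{-i}(h)$.

For $C_B\in R$, put $n_B=\prod_{i\in B}n_i$. Let $T_B$ act by $T_i$ on the factors $\sigma_i$ with $i\in B$, by $U_{\chi_B}$ on $\rho$, and trivially on the other factors. By (2.1),
$$T_B\,\sigma(x)\,T_B^{-1}=\sigma(n_Bxn_B^{-1})\qquad(x\in M).$$
The $T_B$ commute by Lemma 3.1.

Let $C_B$ run through an $\mathbb F_2$-basis of $R$. By Schur's lemma, we may rescale these $T_B$ so that $T_B^2=\sigma(n_B^2)$. The inverse image of $R$ in $N_G(A)$ is generated by $M$ and these $n_B$. Its defining relations are the action of the $n_B$ on $M$, their commutativity, and the values of their squares. The $T_B$ satisfy the same relations, so $n_B\mapsto T_B$ extends $\sigma$. Now apply Theorem 1.1. ∎

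Put $w_0=C_{\{1,\dots,r\}}$, and let $S\subset I$ be the union of all $B$ with $C_B\in R$.

**Theorem 3.3.** *Let $G\neq GO_{2n}$, and let $\kappa\in\hat R$.*

*(a) $\pi_\kappa$ is elliptic if and only if $w_0\in R$, that is, $I=\{1,\dots,r\}$ and $\chi_I\in X(\rho)$. In that case $\Theta_\kappa^e=\kappa(w_0)\Theta_1^e$.*

*(b) $\pi_\kappa$ is irreducibly induced from a tempered representation of a proper Levi subgroup if and only if $S\ne\{1,\dots,r\}$. In that case, the inducing representation can be taken elliptic if and only if $\chi_S\in X(\rho)$.*

*The same statements hold for $GO_{2n}$ if Theorem 1.4 is granted for that group.*

*Proof.* On $\mathfrak a/\mathfrak z\simeq\mathbb R^r$, the element $C_B$ negates the coordinates indexed by $B$. So $\mathfrak a_{C_B}$ determines $B$, it equals $\mathfrak z$ only for $C_B=w_0$, and $\mathfrak a_R=\mathfrak a_{C_S}$. Theorem 2.3 and parts (a) and (c) of Theorem 1.4 now give everything except the character relation.

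Suppose $w_0\in R$. Then $I=\{1,\dots,r\}$, so every class is a pair $\{i,-i\}$ and $\Delta'=\emptyset$. Let $w\in R$ with $w\ne w_0$. Then $w$ fixes some $j$, so $w\in W(L,A)$ for the proper Levi subgroup $L=GL(V_j)\times G(n-m_j)$. By Theorem 1.4(b), $\sum_\xi\xi(w)\pi_\xi$ is a combination of representations induced from $L$. Therefore $\sum_\xi\xi(w)\Theta^e_\xi=0$. Fourier inversion on $R$, as in [2], leaves a single term:
$$\Theta_\kappa^e=\kappa(w_0)\,|R|^{-1}\sum_{\xi\in\hat R}\xi(w_0)\Theta_\xi^e=\kappa(w_0)\Theta_1^e.\qquad∎$$

**Remark.** Part (a) contains Proposition 3.3 and Theorem 3.9 of [6]. To recover Theorems 3.4 and 3.6 of that paper, let $O$ be the set of $\chi\in Y$ with $d_\chi$ odd. Let $O_1$ be the set of $\chi\in Y$ that have $d_\chi=1$ and lie in no member of $\Lambda$.

An index $i\in I$ lies in $S$ exactly when $\chi_i$ is in the span of the other $\chi_j$, $j\in I$, modulo $X(\rho)$. Hence $S=\{i\in I\mid\chi_i\notin O_1\}$. The conditions $\chi_I\in X(\rho)$ and $\chi_S\in X(\rho)$ then say, respectively, that $O$ and $O\setminus O_1$ are disjoint unions of members of $\Lambda$.

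In odd dimension $Y=\emptyset$, so both conditions always hold. For $GU_{2n}$, the set $Y$ contains at most the quadratic character $\omega$ of $E/F$, and $\Lambda=\emptyset$. Take $d_\omega=0$ if $Y$ is empty. The first condition then says that $d_\omega$ is even, and the second that $d_\omega$ is even or equal to $1$.

## References

1. J. D. Adler and D. Prasad, *On certain multiplicity one theorems*, Israel J. Math. **153** (2006), 221–245.
2. J. Arthur, *On elliptic tempered characters*, Acta Math. **171** (1993), 73–138.
3. D. Ban and D. Goldberg, *$R$-groups, elliptic representations, and parameters for $GSpin$ groups*, arXiv:1301.2829.
4. L. Clozel, *Characters of non-connected, reductive $p$-adic groups*, Canad. J. Math. **39** (1987), 149–167.
5. D. Goldberg, *Reducibility of induced representations for $Sp(2n)$ and $SO(n)$*, Amer. J. Math. **116** (1994), 1101–1151.
6. D. Goldberg, *$R$-groups and elliptic representations for similitude groups*, arXiv:math/9412206.
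7. D. Goldberg and R. A. Herb, *Some results on the admissible representations of non-connected reductive $p$-adic groups*, Ann. Sci. École Norm. Sup. (4) **30** (1997), 97–146.
8. Harish-Chandra, *Admissible Invariant Distributions on Reductive $p$-adic Groups*, notes by S. DeBacker and P. J. Sally, Jr., University Lecture Series 16, Amer. Math. Soc., 1999.
9. R. A. Herb, *Elliptic representations for $Sp(2n)$ and $SO(n)$*, Pacific J. Math. **161** (1993), 347–358.
10. H. Jacquet, *Generic representations*, in Non-Commutative Harmonic Analysis, Lecture Notes in Math. 587, Springer, 1977, 91–101.
11. C. D. Keys, *On the decomposition of reducible principal series representations of $p$-adic Chevalley groups*, Pacific J. Math. **101** (1982), 351–388.
12. C. D. Keys, *$L$-indistinguishability and $R$-groups for quasi-split groups: unitary groups in even dimension*, Ann. Sci. École Norm. Sup. (4) **20** (1987), 31–64.
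13. C. Mœglin, M.-F. Vignéras and J.-L. Waldspurger, *Correspondances de Howe sur un corps $p$-adique*, Lecture Notes in Math. 1291, Springer, 1987.
14. A. J. Silberger, *The Knapp–Stein dimension theorem for $p$-adic groups*, Proc. Amer. Math. Soc. **68** (1978), 243–246; correction, **76** (1979), 169–170.
15. B. Xu, *$L$-packets of quasisplit $GSp(2n)$ and $GO(2n)$*, arXiv:1503.04897.
16. A. V. Zelevinsky, *Induced representations of reductive $p$-adic groups II*, Ann. Sci. École Norm. Sup. (4) **13** (1980), 165–210.
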